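\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bM}{\mathbf M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The 't Hooft equation with complex masses]
{Eigenvalues of the 't Hooft equation\\ as functions of complex quark masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fateev, Lukyanov, and Zamolodchikov \cite{FLZ} posed the problem of describing
the eigenvalues of the 't~Hooft equation as analytic functions of the quark
masses. They predicted infinitely many square-root branch points on a second
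sheet, at each of which an even meson becomes massless. We treat this problem
by means of a difference equation; near the branch points we use a boundary
function at a movable pole, as Suslov
\cite{Su} did for $_8\varphi_7$-functions. We prove that the eigenvalues
continue along every path on an explicit Riemann surface with only algebraic
singularities, find their asymptotics on all sheets, and determine all masses
for which an eigenvalue vanishes. The prediction of \cite{FLZ} is confirmed,
and at the same points two odd eigenvalues vanish like a fourth root. For real
masses we obtain a proof of 't~Hooft's formula for the high levels.
\end{abstract}

\maketitle

\section{Introduction}

The 't~Hooft equation \cite{tH} is
\begin{equation}\label{tH}
\left(\frac{\al_1}{x}+\frac{\al_2}{1-x}\right)\phi(x)
-\operatorname{f.p.}\!\int_0^1\frac{\phi(y)\,dy}{(x-y)^2}=\mu\,\phi(x),
\qquad 0<x<1,
\end{equation}
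where f.p.\ is Hadamard's finite part. It describes the mesons of
two-dimensional quantum chromodynamics with infinitely many colors. The numbers
$1+\al_1$, $1+\al_2$, and $\mu$ are the squared masses of the two quarks and of
the meson, in suitable units. For real $\al_1,\al_2>-1$ the problem is
self-adjoint and has a discrete spectrum $\mu_0\le\mu_1\le\cdots$. We call
these the \emph{physical} eigenvalues.

A semiclassical argument led 't~Hooft to the formula
\begin{equation}\label{regge}
\mu_n=\pi^2n+(\al_1+\al_2)\log n+\text{const}+o(1),\qquad n\to\infty .
\end{equation}
The constant is related to a problem on the half-line solved by Brower, Spence,
and Weis \cite{BSW}. Fateev, Lukyanov, and Zamolodchikov \cite{FLZ} reduced
\eqref{tH} to a difference equation and derived further terms, as well as exact
spectral sums. Their method was extended to general masses in \cite{AK},
\cite{LM}, and \cite{ALM}. These expansions are formal. When $\al_1=\al_2=0$
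the operator is a multiple of the half-Laplacian on an interval, and Kulczycki,
Kwa\'snicki, Ma{\l}ecki, and St\'os \cite{KKMS} proved that
\begin{equation}\label{KKMS}
\mu_n=\pi^2\left(n+\tfrac34\right)+O(1/n).
\end{equation}
Recently Litvinov, Shestopalov, and Slavnov \cite{LSS} showed that the physical
spectrum is simple for arbitrary masses, and Boldis, Gromov, Korchemsky, and
Testa \cite{BGKT} proved the identities for spectral determinants conjectured
in \cite{FLZ}.

The main question raised in \cite{FLZ} is the analytic behavior of $\mu_n$ for
complex $\al_1$ and $\al_2$. For $\al_1=\al_2=\al$ the ground state has a
square-root singularity at the chiral point $\al=-1$. In \cite[Section 6]{FLZ}
it was predicted that behind the cut $(-\infty,-1]$ there are infinitely many
similar points, and that an even eigenvalue vanishes at each of them. These
points are
\begin{equation}\label{crit}
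\al_k=-\cos^2\pi s_k,\qquad\text{where}\quad
\sin2\pi s_k=2\pi s_k,\quad \Re s_k>0 .
\end{equation}
(The subscript $k$ is reserved for them.) The evidence comes from the
singularities of the first few spectral sums, see also \cite{AK} and \cite{LM}.
One can guess local exponents from these sums. To our knowledge, however, it
has not been proved that the individual eigenvalues can be continued that far,
and \eqref{regge} has not been proved for general masses.

Our aim is to answer this question. The endpoint exponents of \eqref{tH} are
roots of $\pi s\cot\pi s+\al=0$. A choice $E$ of one root from each pair $\pm s$
defines a point of a Riemann surface $\cR$. We prove the following.
\begin{enumerate}
\item The eigenvalues continue along every path in $\cR\times\cR$. They remain
finite and have only algebraic singularities (Theorem \ref{T:cont}).
\item Formula \eqref{regge} holds on every sheet, with an explicit constant
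(Theorem \ref{T:asym}).
\item Zero is an eigenvalue if and only if $a+b\in\{0,-1,-2,\dots\}$ for some
$a\in E_1$ and $b\in E_2$ (Theorem \ref{T:zero}).
\item For equal masses, exactly three eigenvalues vanish at each branch point
over $\al_k$. One is even and behaves like $\pi(\al-\al_k)^{1/2}$. Two are odd
and have order $(\al-\al_k)^{1/4}$ (Theorem \ref{T:crit}).
\end{enumerate}

The boundary function of Section 6 adapts an idea from Suslov's paper \cite{Su}, which extends his work
with Ismail and Masson. He multiplied a solution of the Pearson equation by a
periodic function with a movable pole. This leaves the difference equation
unchanged, but the pole contributes a residue to Green's formula, and a new
spectrum appears as the zero set of a boundary function evaluated at the pole.
We shall see that analytic continuation in the masses acts on \eqref{tH} in the
same way. The difference equation, its confluent hypergeometric solutions, and,
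on the physical sheet, the function $G$ of Section 3 are due in equivalent
forms to \cite{BSW}, \cite{FLZ}, \cite{LM}, and \cite{ALM}. The treatment of a
difference equation as a factorization problem goes back to Birkhoff; see
\cite{Kr}.

In Section 2 we define the eigenvalue problem on $\cR\times\cR$. In Section 3
we solve the Pearson equation and find the massless points. Section 4 contains
the asymptotics and Section 5 the analytic continuation. The boundary function
is derived in Section 6, and its leading coefficients are evaluated in
Section 7.

\section{Difference Equation and Its Confluent Solutions}

Consider the even function
\begin{equation}\label{f}
f(s)=\pi s\cot\pi s+\al=1+\al+\sum_{n=1}^\infty\frac{2s^2}{s^2-n^2}.
\end{equation}
Its zeros are those of $\cos\pi s+\al\sin\pi s/(\pi s)$, so none of them is a
nonzero integer. Let $\al$ range over a compact set and let $m$ be a large
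integer. By Rouch\'e's theorem there are $2m$ zeros with $|\Re s|<m$, the other
zeros are simple and close to $\pm(j+\hf)$, $j\ge m$, and all imaginary parts
are bounded. The series in \eqref{f} shows that a zero lies off both axes if and
only if $\al$ is not real. There are zeros on the imaginary axis only for
$\al\le-1$, and then just one pair. Further,
\begin{equation}\label{fprime}
f'(s)=\frac{\pi(\sin2\pi s-2\pi s)}{2\sin^2\pi s},\qquad
f''(s)=\frac{2\pi^2(\pi s\cot\pi s-1)}{\sin^2\pi s}.
\end{equation}
Hence the multiple zeros are $s=0$ for $\al=-1$ and $s=\pm s_k$ for
$\al=\al_k$. They are double, and $f''(s_k)=-2\pi^2$. There are infinitely many
$s_k$, by Hadamard's factorization theorem, and they lie off both axes. The
relation $\pi^2s_k^2=-\al_k(1+\al_k)$ shows that $\al_k$ determines $s_k$.

Let $\cR$ be the set of pairs $P=(\al,E)$, where $E$ is a multiset such that $E$
and $-E$ together make up the zeros of $f$, and all but finitely many elements
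of $E$ have positive real part. Letting the zeros move with $\al$ makes $\cR$ a
Riemann surface. Its branch points over the $\al$-plane are the points with
$E\cap(-E)\ne\emptyset$. They are of square-root type, and either of the two
colliding zeros is a local coordinate there. On the \emph{physical sheet}
$\al\notin(-\infty,-1]$ and $E$ lies in the right half-plane. On the
\emph{second sheet} exactly one element of $E$ lies in the left half-plane. It
contains a branch point over every $\al_k$, with $s_k\in E$ and $-s_k\in E$.

The surface $\cR$ is connected. Indeed, take $\al$ not real and $a\in E$ with
$\Re a<0$. Move $a$ inside its quadrant and then across the imaginary axis,
putting $\al=-\pi a\cot\pi a$. No other pair of zeros meets that axis on the
way, so finitely many such steps lead to the physical sheet.

Write $f_1,f_2$ for \eqref{f} with $\al=\al_1,\al_2$. In the variable
$\theta=\log(x/(1-x))$ equation \eqref{tH} becomes (see \cite{FLZ}, \cite{ALM})
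\begin{equation}\label{theta}
(1-x)f_1(\partial)\phi+xf_2(\partial)\phi=\mu\,x(1-x)\phi .
\end{equation}
Here $f_j(\partial)$ multiplies the transform
$\Psi(s)=\int\phi\,e^{-s\theta}d\theta$, $s\in i\mathbb R$, by $f_j(s)$. For real
$\al_j>-1$ the left side defines a coercive form on $H^{1/2}(\mathbb R)$, and
this space is compactly embedded in $L^2(x(1-x)\,d\theta)$. The physical
eigenvalues are those of this form. If $u$ is the transform of
$\sqrt{x(1-x)}\,\phi$, then $\Psi(s)=u(s+\hf)+u(s-\hf)$. Division of
\eqref{theta} by $\sqrt{x(1-x)}$ leads to the \emph{difference equation}
\begin{equation}\label{DE}
f_1(s+\hf)\bigl(u(s+1)+u(s)\bigr)+f_2(s-\hf)\bigl(u(s)+u(s-1)\bigr)=\mu\,u(s).
\end{equation}

Now let $P_j=(\al_j,E_j)$ be arbitrary points of $\cR$. Let $\Pi$ be an entire
function whose zeros, with multiplicities added, are
\begin{equation}\label{strings}
a+\hf+n,\qquad -b-\hf-n\qquad(a\in E_1,\ b\in E_2,\ n=0,1,2,\dots).
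\end{equation}
On a bounded set of $s$ we may replace $\Pi$ by a finite product of the
functions $1/\Gamma(a+\hf-s)$ and $1/\Gamma(b+\hf+s)$, which is locally
holomorphic in $P_1,P_2$. Denote by $\cK$ the space of meromorphic solutions of
\eqref{DE} such that $y=\Pi u$ is entire and $u$ is bounded as
$|\Im s|\to\infty$ in every vertical strip. We call $\mu$ an \emph{eigenvalue
at} $(P_1,P_2)$ if $\cK\ne0$. The definition is invariant under the
\emph{reflection}
\begin{equation}\label{refl}
s\to-s,\qquad P_1\leftrightarrow P_2 .
\end{equation}

In terms of $y$, equation \eqref{DE} reads
\begin{equation}\label{yeq}
A(s)\,y(s+1)+\bigl(B(s)-\mu\cos\pi s\bigr)\,y(s)+C(s)\,y(s-1)=0,
\end{equation}
where $B(s)=\bigl(f_1(s+\hf)+f_2(s-\hf)\bigr)\cos\pi s$ and
\[
A(s)=\frac{\Pi(s)}{\Pi(s+1)}f_1(s+\hf)\cos\pi s,\qquad
C(s)=\frac{\Pi(s)}{\Pi(s-1)}f_2(s-\hf)\cos\pi s .
\]
These coefficients are entire, and
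\begin{equation}\label{AC}
\begin{split}
A(s)=0&\iff -s-\hf\in E_1\cup E_2\cup\{0\},\\
C(s)=0&\iff s-\hf\in E_1\cup E_2\cup\{0\}.
\end{split}
\end{equation}

A solution may be multiplied by any function of $z=e^{2\pi is}$. For an open
subset of the $z$-sphere, consider the solutions on its preimage such that
$\Pi u$ is holomorphic and $u$ satisfies the boundedness condition at $z=0$ and
$z=\infty$, if these points belong to the subset. They form a sheaf $\cE$ of
modules over the holomorphic functions of $z$, with global sections $\cK$.

We describe $\cE$ over the \emph{upper cap} $\Im s>H$, with $z=0$ included. The
number $H$ is large, locally uniformly in $P_1,P_2$, and does not depend on
$\mu$. The lower cap is obtained by \eqref{refl}. Put
\begin{equation}\label{pq}
\begin{gathered}
\kappa=-\frac1{\pi\tan\pi s},\qquad \zeta=-\mu\kappa,\\
p=s+\hf+\al_1\kappa,\qquad q=s-\hf+\al_2\kappa,\qquad d=p-q .
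\end{gathered}
\end{equation}
The functions $\kappa,\zeta,d$ are holomorphic in $z$, and $\kappa=i/\pi$ at
$z=0$. For $g=e^{-i\pi s}u$ we get an equation of hypergeometric type with
periodic parameters,
\begin{equation}\label{kummer}
p\,g(s+1)-(p+q+\zeta)\,g(s)+q\,g(s-1)=0 .
\end{equation}
Let $\bM(p,d,\zeta)={}_1F_1(p;d;\zeta)/\Gamma(d)$, and let $U$ be Tricomi's
function. By the contiguous relations \cite[\S13.3]{DLMF}, equation
\eqref{kummer} has the solutions
\begin{gather*}
h_1=\bM(p,d,\zeta),\qquad
h_2=\frac{\Gamma(q+1)}{\Gamma(p)}\,\bM(q+1,2-d,\zeta),\\
h_3=\Gamma(q+1)\,U(p,d,\zeta)=\frac{\pi\,(h_1-\zeta^{1-d}h_2)}{\sin\pi d}.
\end{gather*}
Both $h_1$ and $\zeta^{1-d}h_2$ satisfy
$\zeta\,\partial_\zeta g=p\,(g(s+1)-g(s))$. Therefore the Wronskian formula for
Kummer's equation \cite[\S13.2]{DLMF} gives the Casoratian
\begin{equation}\label{cas}
h_1(s)h_2(s+1)-h_1(s+1)h_2(s)
=\frac{\sin\pi d}{\pi}\,\frac{\Gamma(q+1)}{\Gamma(p+1)}\,e^{\zeta}.
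\end{equation}

Call a pair of solutions of \eqref{kummer} \emph{tame} if both of them, and the
reciprocal of their Casoratian, are holomorphic for $\Im s>H$ and bounded by
$e^{o(\Im s)}$ in vertical strips.

\begin{lemma}\label{L:cap}
If $g_1,g_2$ is a tame pair, then $e^{i\pi s}g_1$, $e^{i\pi s}g_2$ is a frame of
$\cE$ over the upper cap. The pair $h_1,h_3$ is tame for $\mu\ne0$. Locally in
$P_1,P_2$ there is also a tame pair which is holomorphic in $P_1,P_2$ and entire
in $\mu$. In particular, the elements of $\cK$ decay exponentially in vertical
strips.
\end{lemma}

\begin{proof}
Write a bounded solution as $u=e^{i\pi s}(R_1g_1+R_2g_2)$ with periodic $R_j$.
By Cramer's rule $R_j=O(|z|^{-2/3})$, so $R_j$ is holomorphic at $z=0$. The
converse is clear.

The power series gives $|\bM(p,d,\zeta)|\le C_0\exp(C_0|p|^{1/2})$ for bounded
$d,\zeta$. By Cauchy's formula in $d$, such bounds survive division by
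$\sin\pi d$ when the singularity is removable. Thus $h_1,h_3$ is tame by
\eqref{cas}. If the value of $d$ at $z=0$ is not an integer, the entire pair is
$h_1,h_2$. If it is $1+m$ with $m\ge0$, take $h_1$ and
$(h_2-\zeta^mh_1)/\sin\pi d$. If it is $1-m$, take $h_2$ and
$(h_1-\zeta^mh_2)/\sin\pi d$. The singularities are removable because
$\bM(p,1-m,\zeta)=(p)_m\zeta^m\bM(p+m,1+m,\zeta)$.
\end{proof}

\begin{theorem}\label{T:phys}
For real $\al_1,\al_2>-1$ on the physical sheet, the eigenvalues just defined
are the physical eigenvalues.
\end{theorem}

\begin{proof}
An eigenfunction $\phi\in H^{1/2}(\mathbb R)$ of \eqref{theta} satisfies
\begin{align*}
f_1(\partial)\phi&=x\bigl(\mu(1-x)+\al_1-\al_2\bigr)\phi,\\
f_2(\partial)\phi&=(1-x)\bigl(\mu x+\al_2-\al_1\bigr)\phi .
\end{align*}
Hence $f_1\Psi$ extends to a function of the Hardy class $H^2$ in $0<\Re s<1$,
and so does $f_2\Psi$ in $-1<\Re s<0$. The two extensions of $\Psi$ have the same
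boundary values on $i\mathbb R$. So $\Psi$ is meromorphic for $|\Re s|<1$, with
at most simple poles in $E_1\cup(-E_2)$, and $e^{\delta|\theta|}\phi\in L^2$ for
some $\delta>0$. Thus $u$ is holomorphic for $|\Re s|<\hf+\delta$. The relation
$\Psi(s)=u(s+\hf)+u(s-\hf)$ extends $\Pi u$ holomorphically to $|\Re s|<3/2$,
and $u$ is bounded at infinity in smaller strips. Equation \eqref{DE} holds on
$i\mathbb R$. By \eqref{AC} it continues $\Pi u$ to an entire function, and it
preserves boundedness. So $u\in\cK$.

Conversely, let $u\in\cK$. Then $u$ is holomorphic for $|\Re s|\le\hf$, the
function $f_1\Psi$ is holomorphic for $0\le\Re s\le\hf$, and $f_2\Psi$ for
$-\hf\le\Re s\le0$. All of them decay exponentially. Taking the inverse
transform of \eqref{DE} and shifting the contours by $\pm\hf$, we obtain
\eqref{theta} with $\phi\in H^{1/2}(\mathbb R)$.
\end{proof}

\section{Pearson Equation and Massless States}

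Equation \eqref{DE} has the self-adjoint form
\begin{equation}\label{SA}
\omega(s)+\omega(s-1)=\mu\rho(s)u(s),\qquad
\omega(s)=\rho(s)f_1(s+\hf)\bigl(u(s+1)+u(s)\bigr),
\end{equation}
where $\rho$ solves the \emph{Pearson equation}
$\rho(s+1)f_2(s+\hf)=\rho(s)f_1(s+\hf)$. We take
\begin{equation}\label{G}
\rho(s)=\frac1{G_1(s)G_2(-s)},\qquad f_j(s+\hf)\,G_j(s+1)=G_j(s),
\end{equation}
and construct a solution $G$ for each $P=(\al,E)\in\cR$ as follows.

Let $m$ be large, let $a_0,\dots,a_{m-1}$ be the elements of $E$ with
$|\Re a|<m$, and put
\[
f_0(s)=f(s)\prod_{j<m}\frac{(j+\hf)^2-s^2}{a_j^2-s^2},\qquad h(t)=\log f_0(it).
\]
The function $f_0$ is even and has no zeros on $i\mathbb R$. So $h$ can be
chosen smooth and even, with $h(t)=\log\pi t+\al/(\pi t)+O(t^{-2})$ as
$t\to+\infty$. For $|\Re s|<\hf$ let
\begin{equation}\label{G0}
\log G_0(s)=-\frac12\int_{-\infty}^\infty
h(t)\bigl(\tan\pi(s-it)+i\tanh\pi t\bigr)\,dt .
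\end{equation}
By the Plemelj formulas $f_0(s+\hf)G_0(s+1)=G_0(s)$, and this continues $G_0$ to
the plane. Define
\begin{equation}\label{Gdef}
G(s)=G_0(s)\prod_{j<m}
\frac{\Gamma(a_j+\hf-s)\,\Gamma(j+1+s)}{\Gamma(a_j+\hf+s)\,\Gamma(j+1-s)} .
\end{equation}
This function satisfies \eqref{G} and $G(s)G(-s)=1$. Its divisor consists of
\begin{equation}\label{divG}
\begin{split}
\text{poles at}&\quad a+\hf+n,\qquad -l-\hf-n,\\
\text{zeros at}&\quad -a-\hf-n,\qquad l+\hf+n,
\end{split}
\end{equation}
where $a\in E$, $l=1,2,\dots$, and $n=0,1,\dots$. In particular, $\Pi G_1$ is
holomorphic in $s,P_1,P_2$ for $\Re s>-3/2$.

For $s=\sigma+i\tau$ with $\tau>0$, the bracket in \eqref{G0} is the sum of
\[
2i\,\mathbf 1_{(0,\tau)}(t),\qquad i(\tanh\pi t-\operatorname{sgn}t),\qquad
\tan\pi(s-it)-i\operatorname{sgn}(\tau-t).
\]
The second term is odd and contributes nothing. The third has integral $2\sigma$
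and is concentrated near $t=\tau$, where $h'=O(1/\tau)$. Hence
$\log G_0(s)=-i\int_0^\tau h\,dt-\sigma h(\tau)+o(1)$, uniformly for
$|\sigma|<\hf$. Together with Stirling's formula this gives, in vertical strips,
\begin{equation}\label{Gas}
G(s)\sim e^{-ic(P)/\pi}\,(-i\pi s/e)^{-s}\,(-i\pi s)^{-i\al/\pi},
\qquad\Im s\to+\infty,
\end{equation}
where
\[
c(P)=\lim_{R\to\infty}\left(\pi\int_0^R(h(t)-\log\pi t)\,dt-\al\log\pi R\right)
+\pi^2\sum_{j<m}\left(a_j-j-\hf\right).
\]
We have $\int_0^\infty\log\frac{a^2+t^2}{b^2+t^2}\,dt=\pi(a-b)$ for
$\Re a,\Re b>0$. So $c$ does not depend on $m$ and is holomorphic on $\cR$. For
$\al\notin(-\infty,-1]$ it equals
\begin{equation}\label{c}
\begin{split}
c(P)={}&\lim_{R\to\infty}
\left(\int_0^R\log\Bigl(\coth t+\frac\al t\Bigr)dt-\al\log R\right)\\
&+2\pi^2\sum_{a\in E,\ \Re a<0}a .
\end{split}
\end{equation}

By \eqref{Gdef}, replacing an element $a$ of $E$ by $-a$ multiplies $G$ by
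$\cos\pi(s-a)/\cos\pi(s+a)$. Thus a change of sheet multiplies the weight $\rho$
by a periodic function with a movable pole, as in \cite[Section 3]{Su}.

\begin{theorem}\label{T:zero}
Zero is an eigenvalue at $(P_1,P_2)$ if and only if
\begin{equation}\label{massless}
a+b\in\{0,-1,-2,\dots\}\quad\text{for some }a\in E_1,\ b\in E_2 .
\end{equation}
For $P_1=P_2$ this happens exactly at the branch points of $\cR$ and at the
unphysical points over $\al=0$.
\end{theorem}

\begin{proof}
If \eqref{massless} holds, the points \eqref{strings} cover
$a+\hf+\mathbb Z$. Then $u=1/\cos\pi(s-a)$ belongs to $\cK$ for $\mu=0$.

Conversely, let $\mu=0$ and $0\ne u\in\cK$. By Liouville's theorem, a nonzero
antiperiodic meromorphic function which decays at $\pm i\infty$ has poles along
a whole coset of $\mathbb Z$. If $\omega=0$, this applies to $u$. The coset is
then covered by the points \eqref{strings}, which forces \eqref{massless}.

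If $\omega\ne0$, it applies to $\omega$, by \eqref{SA}, \eqref{Gas}, and
Lemma \ref{L:cap}. By \eqref{strings} and \eqref{divG}, the poles of $\omega$ lie
among the half-integers other than $-\hf$ and the points
\begin{equation}\label{dual}
-a-\tfrac32-n,\qquad b+\hf+n\qquad(a\in E_1,\ b\in E_2,\ n\ge0).
\end{equation}
None of the points \eqref{dual} equals $-\hf$, since $a$ and $b$ are not negative
integers. So the coset is not $\hf+\mathbb Z$, and it is covered by
\eqref{dual}. This gives $a+b\in\{-1,-2,\dots\}$.

Let $P_1=P_2$. The case $a+b=0$ is the definition of a branch point. If
$f(a)=f(a+n)=0$ with an integer $n\ne0$, then $\cot\pi a=0$ and $\al=0$. For
$\al=0$ the zeros are the half-integers, and \eqref{massless} holds exactly when
$E$ has a negative element.
\end{proof}

\section{Asymptotics of Eigenvalues}

In this section $(P_1,P_2)$ varies in a small neighborhood of a given point,
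$\ep=1/\mu$ is small, and $\mu$ lies in one of the sectors
\[
|\arg\mu|\le2\pi/3,\qquad \pi/2\le\arg\mu\le3\pi/2 .
\]
All estimates are uniform. We compare $\cE$ with a trivial bundle by means of
the approximate solutions $\mu^sG_1(s)$ and $\mu^{-s}G_2(-s)$.

Cover the $z$-sphere by the two caps and the images of the rectangles
\[
\mathrm I:\ |\Re s|<\tfrac13,\qquad
\mathrm{II}:\ |\Re s-\hf|<\tfrac13,\qquad\text{with}\quad |\Im s|<H+1 .
\]
The overlaps stay away from the half-integers. Fix an integer $M\ge3$ with
$\Re a>1-M$ for all $a\in E_1\cup E_2$, and put $N=M+3$. For a point $z$ of an
overlap choose preimages $s_\pm$ with $M\le\pm\Re s_\pm\le M+2$, and set
\[
\ell_1(u)=\frac{\Pi(s)u(s)}{\Pi(s)\mu^{s}G_1(s)}\bigg|_{s=s_+},\qquad
\ell_2(u)=\frac{\Pi(s)u(s)}{\Pi(s)\mu^{-s}G_2(-s)}\bigg|_{s=s_-}.
\]
The denominators are finite and nonzero by \eqref{divG}. On each of the four
sets we shall find solutions $U_1,U_2$, holomorphic in $\mu,P_1,P_2$, such that
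\begin{equation}\label{ell}
\ell_i(U_j)=\delta_{ij}+O(\ep)\quad\text{on the overlaps}.
\end{equation}

For $s$ in a rectangle write $y_n=y(s+n)$, define $A_n,B_n,C_n$ in the same way,
and put $D_n=\cos\pi(s+n)$. By \eqref{AC}, a section of $\cE$ is the same thing
as a holomorphic vector $(y_n)_{|n|\le N}$ satisfying
\begin{equation}\label{sys}
A_ny_{n+1}+(B_n-\mu D_n)y_n+C_ny_{n-1}=0,\qquad|n|<N .
\end{equation}

\begin{lemma}\label{L:rect}
For large $|\mu|$ the system \eqref{sys} has full rank at every point of each
rectangle, and $\cE$ has a frame there satisfying \eqref{ell}.
\end{lemma}

\begin{proof}
Let $\nu(n)=|n|$ on I and $\nu(n)=|n+\hf|-\hf$ on II. Put
$y_n=\mu^{\nu(n)}\eta_n$ and divide the $n$-th equation by $\mu^{\nu(n)+1}$. The
system becomes polynomial in $\ep$. At $\ep=0$ its rows are
\[
A_n\eta_{n+1}-D_n\eta_n\quad(n\ge0),\qquad
C_n\eta_{n-1}-D_n\eta_n\quad(n\le-1),
\]
with the extra term $C_0\eta_{-1}$ in the row $n=0$ on I. This matrix is block
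triangular, and both diagonal blocks have full rank. This is clear if
$\cos\pi s\ne0$. For $s=\hf$ it follows from \eqref{AC}, which gives $A_n\ne0$
for $n\ge0$ and $C_n\ne0$ for $n\le-1$. The same holds on slightly larger
rectangles. A holomorphic matrix of full row rank on a Stein domain has a
holomorphic right inverse. So the blocks, and the whole system for small $\ep$,
have bounded holomorphic right inverses.

Start from $y_n=\mu^n(\Pi G_1)(s+n)$ for $n\ge-1$ and $y_n=0$ for $n\le-2$. By
\eqref{G}, the error in the scaled system is $O(\ep)$ in the rows $n\ge0$ and
$O(\ep^2)$ in the others. The right inverse of the first block gives a correction
$O(\ep)$ to the $\eta_n$ with $n\ge0$, after which all errors are $O(\ep^2)$. A
further correction $O(\ep^2)$ gives an exact solution. Put
$U_1(s+n)=\mu^sy_n/\Pi(s+n)$. Then $\ell_1(U_1)=1+O(\ep)$. Moreover,
$\ell_2(U_1)$ is $O(\ep^2\mu^{2s})$ on I and $O(\ep^2\mu^{2s-1})$ on II, and both
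are $O(\ep)$. Define $U_2$ by the reflection \eqref{refl}.

At $\ep=0$ the vector $\eta$ of $U_1$ vanishes for $n\le-1$. By \eqref{divG} it
has $\eta_N\ne0$ if $s\ne\hf$, and $\eta_0\ne0$ if $s=\hf$. In the same way the
normalized vector of $U_2$ has $\eta_{-N}\ne0$ or $\eta_{-1}\ne0$. So the two
vectors are independent everywhere, and for small $\ep$ they form a frame.
\end{proof}

On the upper cap choose $\arg\zeta$ close to $\arg\mu-\pi/2$ and put
\begin{equation}\label{Ucap}
\begin{split}
U_1&=\mu^sG_1(s)\,(e^{\pm i\pi}\zeta)^{-q}\,U(-q,d,e^{\pm i\pi}\zeta),\\
U_2&=\mu^{-s}G_2(-s)\,\zeta^{p}\,U(p,d,\zeta),
\end{split}
\end{equation}
with the upper sign in the first sector and the lower sign in the second. For
bounded parameters, $\zeta^pU(p,d,\zeta)=1+O(1/\zeta)$ when
$|\arg\zeta|\le5\pi/4$ \cite[\S13.7]{DLMF}. Hence \eqref{ell} holds. The
connection formula \cite[(13.2.41)]{DLMF},
\[
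\bM(p,d,\zeta)=\frac{e^{\mp i\pi p}}{\Gamma(-q)}\,U(p,d,\zeta)
+\frac{e^{\mp i\pi q}}{\Gamma(p)}\,e^\zeta\,U(-q,d,e^{\pm i\pi}\zeta),
\]
gives in the first sector
\begin{equation}\label{conn}
e^{i\pi s}h_1=\psi_1U_1+\psi_2U_2,\qquad
e^{i\pi s}h_3=-\frac{\pi e^{i\pi p}}{\sin\pi q}\,\psi_2U_2,
\end{equation}
where
\[
\psi_1=\frac{e^{i\pi s}e^\zeta\zeta^q}{\Gamma(p)\,\mu^sG_1(s)},\qquad
\psi_2=\frac{e^{i\pi s}(e^{i\pi}\zeta)^{-p}}{\Gamma(-q)\,\mu^{-s}G_2(-s)} .
\]
In the second sector $\psi_2$ is replaced by $e^{2\pi ip}\psi_2$ in the first
formula of \eqref{conn}. By \eqref{G} the functions $\psi_j$ are periodic, so
$U_1$ and $U_2$ are solutions. Put $\kappa_\pm=e^{\pm i\pi/2}/\pi$. Stirling's
formula and \eqref{Gas} give, as $z\to0$,
\begin{align*}
\sqrt{2\pi}\,\psi_1&\to e^{i(c(P_1)-\mu)/\pi}\,
(\mu\kappa_-)^{-1/2+i\al_2/\pi}\,\kappa_+^{-i\al_1/\pi},\\
\sqrt{2\pi}\,\psi_2&\to e^{-ic(P_2)/\pi}\,
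(\mu\kappa_+)^{-1/2-i\al_1/\pi}\,\kappa_-^{i\al_2/\pi}.
\end{align*}
Thus $\psi_1,\psi_2$ are holomorphic and free of zeros in the cap, and their
ratio at $z=0$ is
\begin{equation}\label{w}
w=ie^{-i\Theta},\qquad
\pi\Theta=\mu-(\al_1+\al_2)\log\mu-c(P_1)-c(P_2).
\end{equation}

The factors $e^{i\pi p}/\sin\pi q$ and $e^{2\pi ip}$ have a simple zero at $z=0$.
By Lemma \ref{L:cap} and \eqref{conn}, the sections of $\cE$ over the upper cap
are the sums $R_1U_1+R_2U_2$ with $R_1,R_2$ holomorphic in $z$ and subject to one
condition at $z=0$. The reflection gives the lower cap. The two conditions are
\begin{equation}\label{ends}
\begin{aligned}
R_1(0)&=wR_2(0),& R_2(\infty)&=wR_1(\infty)&&\text{in the first sector},\\
R_2(0)&=0,& R_1(\infty)&=0&&\text{in the second sector}.
\end{aligned}
\end{equation}

Let $\mathcal F\supset\cE$ be the bundle for which the four pairs $U_1,U_2$ are
frames. By \eqref{ell} its transition matrices are $T_{ij}=I+O(\ep)$. It has a
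global frame whose matrix is $I+O(\ep)$ in each chart and which is holomorphic in
the parameters. To see this, take a partition of unity $\chi_j$ and put
$S_i=\sum_j\chi_jT_{ij}$. Then $\beta=S_i^{-1}\bar\partial S_i$ does not depend on
$i$, is $O(\ep)$, and vanishes near $z=0$ and $z=\infty$. Iteration of the Cauchy
transform solves $\bar\partial X+\beta X=0$ with $X=I+O(\ep)$, and $S_iX$ is the
required frame.

Consequently $\deg\cE=-2$, and $\mu$ is an eigenvalue exactly when the
determinant of the two conditions \eqref{ends} on this frame vanishes. In the
second sector the determinant is $\pm1+O(\ep)$, so there are no large
eigenvalues there. In the first sector it is
$1-w^2+O\bigl(\ep(1+|w|)^2\bigr)$, and we arrive at the equation
\begin{equation}\label{quant}
\cos\Theta+O\bigl(\mu^{-1}e^{|\Im\Theta|}\bigr)=0,
\end{equation}
whose left side is holomorphic in $\mu,P_1,P_2$.

\begin{theorem}\label{T:asym}
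Uniformly on compact subsets of $\cR\times\cR$, for every large $n$ there is
exactly one eigenvalue $\mu=\mu_n(P_1,P_2)$ with
\begin{equation}\label{asym}
\mu-(\al_1+\al_2)\log\mu=\pi^2\left(n+\hf\right)+c(P_1)+c(P_2)+O(1/n).
\end{equation}
It is holomorphic in $P_1,P_2$, and there are no other eigenvalues of large
modulus. For real masses on the physical sheet it is the $n$-th physical
eigenvalue. Hence
\[
\mu_n=\pi^2\left(n+\hf\right)+(\al_1+\al_2)\log(\pi^2n)+c(P_1)+c(P_2)
+O\Bigl(\frac{\log n}{n}\Bigr).
\]
\end{theorem}

\begin{proof}
A large solution of \eqref{quant} has $\Theta=\pi(n+\hf)+O(1/\mu)$ with an
integer $n$, and so $\mu=\pi^2n+O(\log n)$. Since
$d\Theta/d\mu=1/\pi+O(1/\mu)$, Rouch\'e's theorem gives exactly one solution for
each large $n$. It is a simple zero, hence holomorphic in the parameters.

By the min-max principle, the $n$-th physical eigenvalue is continuous in
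$\al_1,\al_2>-1$ and tends to infinity uniformly on compact sets. For large $n$
it therefore satisfies \eqref{asym} with an index which is constant along the
segment from $(\al_1,\al_2)$ to $(0,0)$. At $\al=0$ we have
$c=\int_0^\infty\log\coth t\,dt=\pi^2/8$, and \eqref{KKMS} shows that the index
is $n$.
\end{proof}

\section{Analytic Continuation}

Let $\Sigma\subset\mathbb C\times\cR\times\cR$ be the set of triples
$(\mu,P_1,P_2)$ for which $\cK\ne0$.

\begin{lemma}\label{L:det}
Near every point of $\mathbb C\times\cR\times\cR$, the space $\cK$ is isomorphic
to the kernel of a square matrix which depends holomorphically on
$\mu,P_1,P_2$.
\end{lemma}

\begin{proof}
For the given $P_1,P_2$ there are finitely many points with
$-\frac14\le\Re s<\frac34$ at which some $A_n$ or $C_n$, $|n|\le N$, vanishes.
Surround their images by small disjoint discs. For nearby $P_1,P_2$ these zeros
stay inside the discs. Away from the zeros, $y_{-1}$ and $y_0$ are free
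coordinates on $\cE$. Let $\cE'\supset\cE$ be obtained by allowing, over the
discs, all meromorphic solutions with holomorphic $y_{-1},y_0$. With the entire
tame pairs on the caps, $\cE'$ is a family of bundles of rank two which is
holomorphic in $P_1,P_2$ and in $\mu\in\mathbb C$. In particular, its degree is
constant.

Given $y_{-1},y_0$ on a disc, compute $y_1,\dots,y_N$ and $y_{-2},\dots,y_{-N}$
from \eqref{sys} by successive Weierstrass divisions by $A_n$ and $C_n$. The
section belongs to $\cE$ if and only if all the polynomial remainders vanish.
For all discs together this gives a constant number $r$ of linear conditions,
holomorphic in the parameters. For large $|\mu|$ the system \eqref{sys} has a
right inverse by Lemma \ref{L:rect}, so local sections can have arbitrary
remainders. Therefore $\deg\cE'-r=\deg\cE=-2$ for large $|\mu|$, and
$\deg\cE'=r-2$ for all $\mu$.

Now allow the sections of $\cE'$ a pole of order $l$ at $z=0$, with $l$ so large
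that the first cohomology vanishes at the given parameters. By the Riemann--Roch
theorem and Grauert's semicontinuity and base change theorems
\cite[Chapter 10]{GR}, the global sections then form a holomorphic vector bundle
of rank $r+2l$ over a neighborhood of these parameters. The subspace $\cK$ is cut
out by the $r$ conditions above and the $2l$ conditions which remove the pole.
\end{proof}

\begin{theorem}\label{T:cont}
The set $\Sigma$ is an analytic hypersurface. Every point of $\cR\times\cR$ has
a neighborhood over which $\Sigma$ is the disjoint union of the graphs of
$\mu_n$, $n\ge n_0$, and the zero set of a monic polynomial in $\mu$ with
holomorphic coefficients. Every irreducible component of $\Sigma$ contains the
graph of a physical eigenvalue over an open set of real masses.

Consequently, the physical eigenvalues can be continued along every path in
$\cR\times\cR$, they remain finite, and their only singularities are algebraic
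ones, at points where eigenvalues meet. The values obtained by continuation are
exactly the points of $\Sigma$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:det}, $\Sigma$ is locally the zero set of one holomorphic
function. It contains no large negative $\mu$, so by the identity theorem it is
a hypersurface. Over a small polydisc $\Omega$, Theorem \ref{T:asym} shows that
the graphs of $\mu_n$, $n\ge n_0$, are open and closed in $\Sigma$, that they
form a locally finite family, and that the rest of $\Sigma$ is bounded. A
hypersurface in $\mathbb C\times\Omega$ on which $\mu$ is bounded is the zero set
of a monic polynomial.

Roots of a monic polynomial can be followed continuously along a path, so every
path lifts to $\Sigma$ from any initial point. Each irreducible component over
$\Omega$ projects onto $\Omega$. Hence the projection of an irreducible component
of $\Sigma$ is open and closed, and so it is all of $\cR\times\cR$. The real
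physical masses do not lie in a proper analytic subset. Near some of them the
component therefore contains a holomorphic graph, and Theorem \ref{T:phys}
completes the proof.
\end{proof}

For $P_1=P_2$ the reflection splits $\cK$ into the even and the odd solutions,
$u(-s)=\pm u(s)$. In the physical case they correspond to
$\phi(1-x)=\pm\phi(x)$. The proof above applies also over the diagonal of
$\cR\times\cR$. Since parity is a holomorphic linear condition on the kernel in
Lemma \ref{L:det}, it is preserved by analytic continuation.

\section{Green's Formula and the Boundary Function}

From now on $P_1=P_2=P$ lies near a branch point $P_*=(\al_k,E_*)$ of $\cR$, so
that $\pm s_k\in E_*$. For $P\ne P_*$ the function $f$ has two simple zeros near
$s_k$. Exactly one of them does not belong to $E$. We denote it by $a$ and use it
as a local coordinate, so that $-a\in E$ and $\al=-\pi a\cot\pi a$. By
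Theorem \ref{T:zero}, zero is not an eigenvalue for $P\ne P_*$.

We need a smooth simple curve $\gamma=-\gamma$ from $-i\infty$ to $i\infty$ which
follows the imaginary axis far from the origin and does not meet its integer
translates. We require that $s_k$ lie between $\gamma$ and $\gamma+1$, and that
all elements of $E_*$ other than $\pm s_k$ lie to the right of $\gamma$.

Such a curve exists. Since $\al_k$ is not real, distinct zeros of $f$ are
incongruent modulo $\mathbb Z$, and none of them lies in $\hf\mathbb Z$. Modulo
$\mathbb Z$ they accumulate only at $\hf$. With respect to the imaginary axis,
finitely many zeros are misplaced. Push each of them to a suitable position
along a path avoiding $\hf\mathbb Z$ and the translates of the other pairs of
zeros. This can be done by an isotopy which commutes with $s\to s+1$ and
$s\to-s$ and fixes those other zeros. Then take for $\gamma$ the preimage of the
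imaginary axis. The same curve serves for all $P$ near $P_*$.

Let $S$ be the closed region between $\gamma-1$ and $\gamma+1$, and put
\[
LF(s)=F(s+1)+2F(s)+F(s-1),\qquad K(s)=\frac{\pi s}{\sin\pi s}.
\]
Then $LK=0$, and $K$ has residue $\mp1$ at $s=\pm1$. For $F$ bounded and
holomorphic on $S$ we have \emph{Green's formula}
\begin{equation}\label{green}
F(s)=\frac1{2\pi i}\int_\gamma K(s-t)\,LF(t)\,dt
\end{equation}
inside $S$. To prove it, take $s$ between $\gamma$ and $\gamma+1$, write the terms
with $F(t\pm1)$ as integrals over $\gamma\pm1$, and move these contours back to
$\gamma$. The integrals cancel because $LK=0$, and the only pole crossed is the
pole of $K(s-t+1)$ at $t=s$.

Let $P\ne P_*$ and $\mu\ne0$, and let $u\in\cK$ have parity $\pm$. Put
$Q(s)=f(s)\bigl(u(s+\hf)+u(s-\hf)\bigr)$. By \eqref{DE},
\begin{equation}\label{TQ}
Q(s+\hf)+Q(s-\hf)=\mu u(s),\qquad LQ=\mu\,Q/f .
\end{equation}
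The function $Q$ is regular at $0$, and by the first relation at all integers.
Its poles are simple and lie among the points $\pm(b+n)$, $b\in E$, $n\ge1$. Only
two of these, $\pm(a-1)$, belong to $S$.

The weight $1/f$ in \eqref{TQ} has a pole at $a$, while $Q$ is regular at $a$ and
at $a+1$. Taking residues, we obtain the \emph{boundary condition}
\begin{equation}\label{bc}
\operatorname*{Res}_{s=a-1}Q(s)=\frac{\mu\,Q(a)}{f'(a)} .
\end{equation}
Introduce
\[
v_\pm(s)=K(s-a)\pm K(s+a),\qquad
TQ(s)=\frac1{2\pi i}\int_\gamma K(s-t)\,\frac{Q(t)}{f(t)}\,dt .
\]
By \eqref{bc} and parity, $Q-\mu Q(a)v_\pm/f'(a)$ is holomorphic on $S$. Since
$Lv_\pm=0$, formula \eqref{green} gives
\begin{equation}\label{IE}
Q=\mu\,TQ+\frac{\mu\,Q(a)}{f'(a)}\,v_\pm .
\end{equation}

Conversely, let $Q\ne0$ satisfy \eqref{IE} inside $S$, have parity $\pm$, and be
bounded on $\gamma$. Then $Q$ is holomorphic near $\gamma$. Deforming the contour
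extends it across the boundary of $S$ and gives $LQ=\mu Q/f$. This equation
continues $Q$ to the plane, and $Q$ is bounded at infinity in vertical strips.
Condition \eqref{bc} holds, so no poles arise at $\pm(a+n)$, $n\ge1$. Thus the
poles are again simple and lie among $\pm(b+n)$, $b\in E$, $n\ge1$. The first
relation in \eqref{TQ} now defines a nonzero element $u$ of $\cK$.

The operator $T$ is bounded on the bounded continuous functions on $\gamma$,
preserves parity, and is holomorphic in $a$, including at $a=s_k$. The same is
true of the functional $Q\mapsto TQ(a)$ as regards boundedness and holomorphy.
For small $\mu$ we solve \eqref{IE} by the Neumann series and put $s=a$. This
proves the following result.

\begin{theorem}\label{T:bf}
For $P\ne P_*$ near $P_*$, the eigenvalues of parity $\pm$ in a fixed small disc
about zero are the zeros of the boundary function
\begin{equation}\label{Phi}
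\Phi_\pm(\mu,a)=f'(a)-\sum_{n=0}^\infty\mu^{n+1}\,(T^nv_\pm)(a),
\end{equation}
which is holomorphic near $(0,s_k)$.
\end{theorem}

\section{Evaluation of Constants at the Branch Points}

Since $f''(s_k)=-2\pi^2$, we have $\al-\al_k\sim\pi^2(a-s_k)^2$. Choose the branch
\begin{equation}\label{xi}
\xi=(\al-\al_k)^{1/2}\sim\pi(s_k-a),\qquad\text{so that}\quad
f'(a)=2\pi\xi+O(\xi^2).
\end{equation}
Equation \eqref{crit} says that $K(2s_k)=1$. Hence
\begin{equation}\label{first}
v_+(a)=2+O(\xi),\qquad v_-(a)=O(\xi),
\end{equation}
and in the odd case the next coefficient of \eqref{Phi} is needed.

Put $a=s_k$ and $W(s)=\sin^2\pi s-\sin^2\pi a$. The addition formulas give
\[
v_-(s)=\frac{2\sin\pi a\,\sin\pi s\,f(s)}{W(s)} .
\]
Using the symmetry of $\gamma$, we find
\[
(Tv_-)(a)=\frac1{4\pi i}\int_\gamma\frac{v_-(s)^2}{f(s)}\,ds
=\frac{\sin^2\pi a}{\pi i}\int_\gamma\frac{f(s)\sin^2\pi s}{W(s)^2}\,ds .
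\]
Because $\al_k=-\cos^2\pi a$, the integrand is a derivative,
\[
\frac{f(s)\sin^2\pi s}{W(s)^2}
=\frac{d}{ds}\,\frac{\sin\pi s\cos\pi s-\pi s}{2\pi\,W(s)} .
\]
The primitive tends to $\mp i/(2\pi)$ as $s\to\pm i\infty$. Therefore
\begin{equation}\label{second}
(Tv_-)(s_k)=-\frac{\sin^2\pi s_k}{\pi^2}=-\frac{1+\al_k}{\pi^2}\ne0 .
\end{equation}
Substitution of \eqref{xi}--\eqref{second} into \eqref{Phi} gives
\begin{align*}
\Phi_+&=2\pi\xi-2\mu+O\bigl(|\xi|^2+|\mu|^2\bigr),\\
\Phi_-&=2\pi\xi+\frac{1+\al_k}{\pi^2}\,\mu^2
+O\bigl(|\xi|^2+|\xi\mu|+|\mu|^3\bigr).
\end{align*}
The Weierstrass preparation theorem now yields our last result.

\begin{theorem}\label{T:crit}
Let the masses be equal, and let $P$ tend to a branch point of $\cR$ over
$\al_k$, for instance to the one on the second sheet. Then exactly three
eigenvalues tend to zero. One of them is even, is holomorphic in
$\xi=(\al-\al_k)^{1/2}$, and satisfies
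\begin{equation}\label{even}
\mu=\pi\,\xi+O(\xi^2).
\end{equation}
The other two are odd, are exchanged when $P$ goes around the branch point, and
satisfy
\begin{equation}\label{odd}
\mu=\pm\left(-\frac{2\pi^3\,\xi}{1+\al_k}\right)^{1/2}+O(\xi).
\end{equation}
\end{theorem}

By Section 5 these three branches are analytic continuations of physical
eigenvalues of the same parity. Thus \eqref{even} proves the prediction of
\cite{FLZ}, with a coefficient which is the same for all $k$. Formula
\eqref{odd} shows that the odd levels are singular at the same points, with
branching of order four in $\al$.

Two finer questions are not settled here. We have not located the points where
nonzero eigenvalues meet, and we have not determined which physical levels
arrive at a given branch point along a given path.

\end{document}
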